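\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\PP{\mathbf P}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Conifold transitions and the $d\delta$-lemma]{Equivariant
localization, conifold transitions and the $d\delta$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53D20, 53D05, 14J32}

\begin{abstract}
Let $Y$ be a smooth Calabi-Yau hypersurface of dimension three in a
product of at least two projective spaces. We find in $Y$ twelve
disjoint Lagrangian spheres whose symplectic conifold transition
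violates the strong Lefschetz property for \emph{every} symplectic
form, and so is not homotopy equivalent to a K\"ahler manifold. Thus
the $d\delta$-lemma, unlike the $\partial\bar\partial$-lemma on the
mirror side, does not survive conifold transitions of simply connected
projective Calabi-Yau threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic Hodge theory rests on one hypothesis. On a compact
symplectic $2n$-manifold $(M,\omega)$, multiplication by $[\omega]^k$
should map $H^{n-k}(M)$ bijectively onto $H^{n+k}(M)$ for all $k$.
This \emph{strong Lefschetz property} is equivalent to the existence
of harmonic representatives \cite{mathieu} and to the $d\delta$-lemma
\cite{merkulov,guillemin}, the symplectic counterpart of the
$\partial\bar\partial$-lemma. It also underlies the equivariant theory
of Lin and Sjamaar \cite{lin-sjamaar}. One would therefore like to
know which constructions preserve it. Reduction \cite{lin} and
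deformation \cite{cho} do not.

For conifold transitions of Calabi-Yau threefolds there has been
reason to hope for a positive answer. On the complex side one
contracts rational curves and smooths the resulting nodes. The outcome
need not be K\"ahler, but Friedman \cite{friedman} proved that it
satisfies the $\partial\bar\partial$-lemma in general. Li \cite{li}
proved that every small smoothing does so, and that its third
cohomology obeys the Hodge-Riemann relations.

The mirror surgery, due to Smith, Thomas and Yau \cite{sty}, collapses
Lagrangian three-spheres and replaces them with symplectic
two-spheres. Smith and Thomas \cite[Section 4]{smith-thomas} tried to
violate the Lefschetz property in this way. They noted, as does
\cite{sty}, that a Lagrangian sphere bounding a four-ball would
suffice, but had no example. Later Corti and Smith \cite{corti-smith}
used Mori theory to exhibit a non-K\"ahler transition of a threefold
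which is not Calabi-Yau. Greer \cite{greer} found a Lagrangian sphere
in a Calabi-Yau threefold which is not a vanishing cycle, and Fine and
Panov \cite{fine-panov} built simply connected non-K\"ahler manifolds
with $c_1=0$ from hyperbolic geometry.

We show that the mirrors of the theorems of Friedman and Li are both
false. Let $Y$ be a smooth anticanonical hypersurface in
$\PP^2\times\PP^2$, or in any other four-dimensional product of at
least two projective spaces, with a suitable K\"ahler form. For every
integer $m$ we find twelve disjoint Lagrangian spheres in $Y$ with a
symplectic conifold transition $Y_m$ such that
$H^2(Y_m;\Z)=H^2(Y;\Z)\oplus\Z\alpha$ and
$$
\int_{Y_m}(\xi+x\alpha)^3=\int_Y\xi^3+6mx^3
\qquad\text{for all $\xi\in H^2(Y)$ and $x\in\R$}.
$$
For $m=0$ the class $\alpha$ annihilates $H^2$, so \emph{no}
symplectic form on $Y_0$ satisfies the $d\delta$-lemma. For $m>0$ the
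forms produced by the surgery satisfy the $d\delta$-lemma but violate
the Hodge-Riemann relations. The same holds for a small resolution of
a nodal quintic, so a manifold of the type of $Y_0$ is only two
conifold transitions away from the quintic threefold.

Although $Y$ has no symmetry to offer, the proof is equivariant. A
degeneration of $Y$ into two components produces an open subset with a
free Hamiltonian circle action whose reduced spaces are K3 surfaces.
Lagrangian spheres in different reduced spaces lift to disjoint
Lagrangian three-spheres. The surgery creates fixed points, at which
the new cup products can be computed by localization, and the K3
lattice is large enough to make these products cancel.

Several ingredients have precedents. Circle actions with K3 quotients
were exploited by Cho \cite{cho} and by Tolman \cite{tolman}, whose
fixed points of weights $\pm(2,-1,-1)$ reappear below. Lifting
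Lagrangians from a divisor to a circle bundle is a device of Biran and
Cieliebak \cite{biran-cieliebak}. Keating, Smith and Wemyss
\cite{ksw} separate Lagrangian spheres in an open threefold by
perturbing the symplectic class, as we do here.

The method requires $b_2\ge2$ and does not reach the quintic itself.
We also leave open Karshon's question \cite[Problem 4.2]{birs} whether
a global Hamiltonian circle action with isolated fixed points forces
the strong Lefschetz property.

In Section \ref{section;transition} we review conifold transitions and
compute their effect on cup products in the presence of a local circle
action. In Section \ref{section;calabi-yau} we construct the spheres
and draw the consequences. Coefficients are real unless otherwise
indicated.

\section{Equivariant conifold transitions}\label{section;transition}

Let $\mathcal N\subset\C^4$ be the node $\sum_jz_j^2=0$ with its
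standard K\"ahler form. The map
\begin{equation}\label{equation;node}
p+iq\longmapsto\bigl(p/|p|,-|p|q\bigr)\qquad(p,q\in\R^4)
\end{equation}
is an $SO(4)$-equivariant symplectomorphism from
$\mathcal N\setminus\{0\}$ onto the complement of the zero section in
$T^*S^3$. (See \cite[Section 2]{sty} for this and the following
facts.) Let $L_1,\dots,L_r$ be disjoint Lagrangian three-spheres in a
compact symplectic six-manifold $(X,\omega)$. By Weinstein's
neighbourhood theorem, collapsing $L_i$ to a point produces a node. A
\emph{conifold transition} $\tilde X$ is obtained by replacing each of
these nodes with one of its two small resolutions. It has the same
fundamental group as $X$.

Let $C_i\subset\tilde X$ be the exceptional two-spheres. Then
$\tilde X\setminus\bigcup_iC_i=X\setminus\bigcup_iL_i$. Since $C_i$
has codimension four and $L_i$ has codimension three, we have an exact
sequence
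\begin{equation}\label{equation;exact}
0\longrightarrow H^2(X;\Z)\longrightarrow H^2(\tilde X;\Z)
\longrightarrow\Z^r\longrightarrow H_3(X;\Z).
\end{equation}
The map to $\Z^r$ is evaluation on the $C_i$, and the last map sends
the $i$th basis vector to $\pm[L_i]$. Every class in $H^2(X)$ has a
representative vanishing near the $L_i$, so the inclusion of $H^2(X)$
in $H^2(\tilde X)$ preserves triple products.

\begin{theorem}[{\cite[Theorem 2.9 and its proof]{sty}}]
\label{theorem;sty}
Suppose $\alpha\in H^2(\tilde X)$ is positive on every $C_i$. Then for
all small $t>0$ the class $[\omega]+t\alpha$ contains a symplectic
form. If $c_1(X)=0$, then this form also has $c_1=0$.
\end{theorem}

Now let the circle $T=\R/\Z$ act on $S^3$ by the Hopf action. In the
coordinates $a=(z_1+iz_2,z_3+iz_4)$ and $b=(z_1-iz_2,z_3-iz_4)$ the
node is $a_1b_1+a_2b_2=0$, and $T$ acts with weight $1$ on $a$ and
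weight $-1$ on $b$. The moment map is a positive multiple of
$|a|^2-|b|^2$. Let $\Sigma_+$ and $\Sigma_-$ be small round
three-spheres about the origin in the planes $b=0$ and $a=0$,
respectively. Under \eqref{equation;node} they become invariant
sections of $T^*S^3$. Hence they are equivariantly isotopic to the
zero section, with $\Sigma_+$ lying at a higher level of the moment
map and $\Sigma_-$ at a lower one.

Both small resolutions are the total space of
$\mathcal O(-1)\oplus\mathcal O(-1)$ over a line $C$, but the circle
distinguishes them. We write points of $C$ as $[w_1:w_2]$.
\begin{itemize}
\item
The resolution $R'$ is given by $a=\lambda(w_1,w_2)$ and
$b=\mu(w_2,-w_1)$. Here $C$ is fixed pointwise and the two summands of
its normal bundle have weights $1$ and $-1$.
\item
The resolution $R''$ is given by $(a_1,b_2)=\lambda(w_1,w_2)$ and
$(a_2,b_1)=\mu(w_1,-w_2)$. Here there are two fixed points $p_\pm$.
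The fibre over $p_\pm$ contains $\Sigma_\pm$ and has weights
$\pm(1,1)$, and the tangent line to $C$ at $p_\pm$ has weight $\mp2$.
\end{itemize}

Let $u\in H_T^2(\mathrm{pt})$ be the first Chern class of the
representation of weight $1$. Recall the Atiyah-Bott-Berline-Vergne
localization formula \cite{atiyah-bott}: the integral of a compactly
supported equivariant class $\sigma$ is the sum over the fixed
components $F$ of the \emph{local terms} $\int_F\sigma/e_T(\nu_F)$,
where $e_T(\nu_F)$ is the equivariant Euler class of the normal
bundle.

\begin{lemma}\label{lemma;local}
Let $\beta$ be an equivariant class of degree two on $R'$ or $R''$, and
define numbers $\phi$ and $\psi$ by
$\beta|_{\Sigma_\pm}=(\phi\pm\psi)u$.
\begin{enumerate}
\item
On $R'$ we have $\beta\cdot C=\psi$, and the local term of $\beta^3$
is $-3\phi^2\psi$.
\item
On $R''$ we have $\beta\cdot C=-\psi$, and the local terms of
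$\beta^3$ add up to $-3\phi^2\psi-\psi^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $R'$ let $\zeta$ be the positive generator of $H^2(C;\Z)$. The two
normal summands have Euler classes $\pm u-\zeta$, with product $-u^2$.
Their circle bundles are $\Sigma_\pm$, so $\zeta=\pm u$ on
$\Sigma_\pm$. Hence $\beta|_C=\phi u+\psi\zeta$, and
$\int_C(\phi u+\psi\zeta)^3/(-u^2)=-3\phi^2\psi$.

On $R''$ we have $\beta|_{p_\pm}=(\phi\pm\psi)u$, and the Euler class
at $p_\pm$ is $\mp2u^3$. Localizing on $C$ gives
$\beta\cdot C=\frac12\bigl((\phi-\psi)-(\phi+\psi)\bigr)=-\psi$. The
local terms of $\beta^3$ add up to
$\frac12\bigl((\phi-\psi)^3-(\phi+\psi)^3\bigr)=-3\phi^2\psi-\psi^3$.
\end{proof}

By a \emph{neck} in $X$ we mean an open subset $Z=P\times I$, where
$I$ is an open interval and $P$ is a principal $T$-bundle over a
compact connected four-manifold $D$, such that the action of $T$ on
$Z$ is Hamiltonian with moment map the coordinate $s$ on $I$. The
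action is not required to extend to $X$. We denote by $\pi$ the
projection to $D$, by $\omega_s$ the reduced form at level $s$, and by
$e\in H^2(D;\Z)$ the image of $u$ in $H^2_T(Z)=H^2(D)$. We identify
$H_2(D)$ with $H^2(D)$.

Let $s_1<\dots<s_r$ be points of $I$. Suppose that for each $i$ we are
given an oriented Lagrangian two-sphere $S_i$ in $(D,\omega_{s_i})$
whose class $\delta_i$ satisfies $e\cdot\delta_i=1$. Being the class
of a Lagrangian sphere, $\delta_i$ has square $-2$. The submanifolds
$$
L_i=P|_{S_i}\times\{s_i\}
$$
are Lagrangian, and each is equivariantly diffeomorphic to $S^3$ with
the Hopf action. They are disjoint, however the $S_i$ may intersect.
Suppose further that $\sum_ic_i\delta_i=0$ for certain nonzero
integers $c_i$, and put
\begin{equation}\label{equation;gamma}
\beta_i=-\sum_{j\le i}c_j\delta_j,\qquad
\gamma_i=c_i+\beta_{i-1}\cdot\delta_i.
\end{equation}
Thus $\beta_0=\beta_r=0$. Choose equivariant Weinstein neighbourhoods
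of the $L_i$, and form the transition $\tilde X$ by inserting $R'$
where $c_i>0$ and $R''$ where $c_i<0$.

\begin{proposition}\label{proposition;cubic}
There is a class $\alpha\in H^2(\tilde X;\Z)$ with
$\alpha\cdot C_i=|c_i|$ for all $i$ and with the following property.
If $\xi\in H^2(X)$ restricts on $Z$ to $\pi^*\bar\xi$, then for all
$x\in\R$
$$
\int_{\tilde X}(\xi+x\alpha)^3=\int_X\xi^3
-3x\sum_ic_i(\bar\xi\cdot\delta_i+x\gamma_i)^2
+x^3\sum_{c_i<0}|c_i|^3.
$$
\end{proposition}

\begin{proof}
The circle acts on the transition $\tilde Z\subset\tilde X$ of the
neck. It acts freely on the complement of the $C_i$, with quotient
$$
B=(D\times I)\setminus\bigcup_iS_i\times\{s_i\}.
$$
Because the $C_i$ have codimension four, restriction is an isomorphism
$H^2_T(\tilde Z;\Z)\cong H^2(B;\Z)$.

The part of $S_j\times I$ lying above level $s_j$ meets $B$ in a
properly embedded three-manifold. A suitably signed combination of the
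Poincar\'e duals of these submanifolds is a class
$\alpha_T\in H^2_T(\tilde Z;\Z)$ which restricts to $\beta_i$ on
$D\times\{s\}$ for $s$ between $s_i$ and $s_{i+1}$, to $\beta_0$ for
$s<s_1$, and to $\beta_r$ for $s>s_r$. Since $\beta_0=\beta_r=0$, this
class vanishes on both ends of $\tilde Z$ and so lifts to a compactly
supported class, which we also call $\alpha_T$. Extending the
underlying ordinary class by zero we get
$\alpha\in H^2(\tilde X;\Z)$. Similarly the pullback of $\bar\xi$ to
$B$ is an equivariant extension $\xi_T$ of $\xi|_{\tilde Z}$.

Consider the spheres $\Sigma_\pm$ near $L_i$. Their quotients by $T$
lie just above and just below level $s_i$, and they project to cycles
in $D$ of class $\delta_i$, on which $u$ has the value
$e\cdot\delta_i=1$. Hence $\alpha_T$ restricts to
$(\beta_{i-1}\cdot\delta_i)u$ on $\Sigma_-$ and to
$$
(\beta_i\cdot\delta_i)u=(\beta_{i-1}\cdot\delta_i+2c_i)u
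$$
on $\Sigma_+$, while $\xi_T$ restricts to $(\bar\xi\cdot\delta_i)u$ on
both. In the notation of Lemma \ref{lemma;local} the class
$\xi_T+x\alpha_T$ therefore has
$$
\phi=\bar\xi\cdot\delta_i+x\gamma_i,\qquad\psi=xc_i
$$
at the $i$th node. In particular $\alpha\cdot C_i=|c_i|$, and the
local terms of $\xi_T^3$ add up to zero at each node. The formula now
follows by applying localization and Lemma \ref{lemma;local} to the
compactly supported class $(\xi_T+x\alpha_T)^3-\xi_T^3$.
\end{proof}

\section{Calabi-Yau threefolds and the $d\delta$-lemma}
\label{section;calabi-yau}

Throughout this section $W$ denotes a smooth complex projective
fourfold with very ample anticanonical bundle and $V\subset W$ a
smooth divisor. We put $A=-K_W-V$ and $\rho=b_2(W)$, and we assume the
following.
\begin{enumerate}
\item[(a)]
$A$ is very ample, and its class in $H^2(W;\Z)$ is primitive.
\item[(b)]
Restriction $H^2(W;\Z)\to H^2(V;\Z)$ is an isomorphism.
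\item[(c)]
$2\le\rho\le7$.
\end{enumerate}
We fix a class $h$ such that $A$ and $h$ are part of a basis of
$H^2(W;\Z)$. A smooth anticanonical hypersurface $Y\subset W$ has
trivial canonical bundle. By the Lefschetz hyperplane theorem it is
simply connected and $H^2(Y;\Z)=H^2(W;\Z)$. By Moser's theorem its
symplectomorphism type depends only on the chosen K\"ahler class.

\begin{example}\label{example;products}
Let $W$ be $\PP^2\times\PP^2$, $\PP^1\times\PP^3$,
$\PP^1\times\PP^1\times\PP^2$ or $(\PP^1)^4$, and let
$A=\mathcal O(1,\dots,1)$. Then $-K_W-A$ is very ample, and any smooth
member $V$ of its linear system satisfies the assumptions.
\end{example}

\begin{example}\label{example;quintic}
Let $W$ be the blow-up of $\PP^4$ along a plane, that is a divisor of
bidegree $(1,1)$ in $\PP^1\times\PP^4$. Then $-K_W=\mathcal O(1,4)$.
Let $V$ be the preimage of a general cubic threefold, so that
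$A=\mathcal O(1,1)$. As $V$ is the blow-up of the cubic along a smooth
plane curve, (b) holds. A general $Y$ is a projective small resolution
of a quintic $x_0f_0+x_1f_1=0$ with sixteen nodes. It is therefore a
conifold transition of the smooth quintic.
\end{example}

Since $-K_V=A$, the threefold $V$ is Fano and its hyperplane sections
for the embedding given by $A$ are K3 surfaces. Let $D$ be a very
general such section, put $\Lambda=H^2(D;\Z)$, and let
$N\subset\Lambda$ be the image of $H^2(W;\Z)$. By the Lefschetz and
Hodge index theorems $N$ is a primitive sublattice of signature
$(1,\rho-1)$, which we identify with $H^2(W;\Z)$. By the
Noether-Lefschetz theorem \cite[Section 3.3]{voisin} every integral
class of type $(1,1)$ on $D$ lies in $N$.

\begin{lemma}\label{lemma;neck}
There exist a smooth anticanonical hypersurface $Y\subset W$, an
interval $I\subset(0,1)$, a principal $T$-bundle $P\to D$ with $e=-A$,
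and an open embedding of $Z=P\times I$ in $Y$ with the following
properties.
\begin{enumerate}
\item\label{item;form}
For all small $\eps>0$ there is a symplectic form on $Y$, isotopic to
a K\"ahler form of class $A+\eps h$, for which $Z$ is a neck. The
reduced forms $\omega_s$ are K\"ahler and have class $(1-s)A+\eps h$.
\item\label{item;restriction}
Every $\xi\in H^2(Y)=H^2(W)$ restricts on $Z$ to $\pi^*(\xi|_D)$.
\item\label{item;tube}
If $\sigma$ is an integral two-cycle in $D$ such that $P|_\sigma$ is
null-homologous in $Y$, then $[\sigma]\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form on $W$ of class $A$ and let $\omega_D$
be its restriction to $D$. Let $P$ be the circle bundle of the normal
bundle of $D$ in $V$, on which $T$ acts with weight $1$. The
equivariant Euler class $A+u$ of the normal bundle vanishes on $P$, so
$e=-A$. Choose a connection form $\theta$ with
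$d\theta=-\pi^*\omega_D$. By the symplectic neighbourhood theorem
$V\setminus D$ contains a relatively compact open subset
$Z=P\times I$, part of a tubular neighbourhood of $D$, on which
$$
\omega=(1-s)\pi^*\omega_D+ds\wedge\theta.
$$

Let $f$ be a section defining $V$, let $g$ be a section of $A$ which
cuts out $D$ on $V$, and let $k$ be a general anticanonical section.
The hypersurface $Y_t=\{fg+tk=0\}$ is smooth for small $t\ne0$, and
the family $\{Y_t\}$ is a submersion over the $t$-line near
$V\setminus D$. Symplectic parallel transport therefore gives
symplectic embeddings $\iota_t\colon Z\to Y_t$ for small $t\ge0$,
which depend smoothly on $t$ and start with the inclusion. Fix a small
$t_1>0$, put $Y=Y_{t_1}$, and embed $Z$ by $\iota_{t_1}$. As a map
into $W$ this embedding is homotopic to $\pi$, which proves
\eqref{item;restriction}.

Let $\eta$ be a closed real $(1,1)$-form on $W$ of class $h$. By
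\eqref{item;restriction}, after shrinking $I$ we can find a closed
form $\eta'$ on $Y$ which is cohomologous to $\eta$ and equal to
$\pi^*(\eta|_D)$ on $Z$. For small $\eps$ the form $\omega+\eps\eta'$
is symplectic, and by Moser's theorem it is isotopic to the K\"ahler
form $\omega+\eps\eta$. Its reduced forms are
$(1-s)\omega_D+\eps\eta|_D$, which proves \eqref{item;form}.

Finally let $\Theta$ be a nowhere vanishing section of
$K_W\otimes\mathcal O(V+A)$, and let $\Omega_t$ be the Poincar\'e
residue of $\Theta/(fg+tk)$ along $Y_t$. Then $\iota_t^*\Omega_t$ is
continuous at $t=0$. On $V$ the form $\Omega_0$ has a simple pole
along $D$, whose residue $\Omega_D$ is a nonzero holomorphic two-form.
If $P|_\sigma$ is null-homologous in $Y$, then $\iota_t(P|_\sigma)$ is
null-homologous in $Y_t$ for $0<t\le t_1$. Letting $t$ tend to $0$ and
using Leray's residue formula we get
$$
0=\int_{P|_\sigma}\Omega_0=\pm2\pi i\int_\sigma\Omega_D.
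$$
Thus $[\sigma]$ is of type $(1,1)$ and so lies in $N$.
\end{proof}

By a \emph{root} we mean an element of $\Lambda$ of square $-2$. The
next lemma is well known to specialists, and we include a proof for
completeness.

\begin{lemma}\label{lemma;k3}
Let $\omega'$ be a K\"ahler form on the K3 surface $D$. Every root
$\delta$ orthogonal to $\kappa=[\omega']$ is the class of an oriented
Lagrangian sphere in $(D,\omega')$.
\end{lemma}

\begin{proof}
By the Torelli theorem and the surjectivity of the refined period map
\cite[Chapter VIII]{bhpv}, marked K3 surfaces with K\"ahler class
$\kappa$ are parametrized by those oriented positive two-planes in
$\kappa^\perp\subset\Lambda\otimes\R$ which are orthogonal to no root
in $\kappa^\perp$. The excluded planes form a locally finite union of
submanifolds of codimension two. So the parameter space has two
components, which are exchanged by reversing the orientation. The
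Ricci-flat K\"ahler forms of class $\kappa$ vary smoothly with the
parameter. By Moser's theorem, all K\"ahler forms of class $\kappa$ on
surfaces in one component are symplectomorphic, by maps which respect
the markings.

Choose a very general positive vector $\kappa''$ orthogonal to
$\kappa$ and $\delta$. Then the only elements of $\Lambda$ orthogonal
to $\kappa$ and $\kappa''$ are the multiples of $\delta$. Choose a
positive vector $\kappa'$ orthogonal to $\kappa$ and $\kappa''$ with
$\kappa'\cdot\delta\ne0$. The plane spanned by $\kappa'$ and
$\kappa''$, suitably oriented, lies in the component containing $D$.
We may therefore assume that it is the period plane of $D$ and that
$\omega'$ is Ricci-flat.

By hyperk\"ahler rotation there is a complex structure on $D$ with
period plane spanned by $\kappa$ and $\kappa''$, for which $\omega'$
is the real part of a holomorphic two-form. Its Picard group is
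$\Z\delta$. By Riemann-Roch one of the classes $\pm\delta$ is
effective. As it generates the Picard group, it is the class of a
reduced irreducible curve, which has arithmetic genus zero. This curve
is a smooth sphere on which $\omega'$ vanishes.
\end{proof}

It remains to choose the roots. The numbers $\gamma_i$ of
\eqref{equation;gamma} can be prescribed almost at will.

\begin{lemma}\label{lemma;lattice}
Let $3\le r\le19-\rho$ and let $\ell_0$,
$\ell_1\in\operatorname{Hom}(N,\Z)$. Let $c_1,\dots,c_r$ and
$\gamma_1,\dots,\gamma_r$ be integers such that
$c_1=\gamma_1=\gamma_r=1$, $c_r=-1$ and
$$
\sum_ic_i=\sum_iic_i=\sum_ic_i\gamma_i=0.
$$
Then there exist roots $\delta_1,\dots,\delta_r$ such that
\begin{enumerate}
\item\label{item;pairing}
$\xi\cdot\delta_i=\ell_0(\xi)+i\ell_1(\xi)$ for all $\xi\in N$;
\item
$\sum_ic_i\delta_i=0$, and the $\gamma_i$ are the numbers defined by
\eqref{equation;gamma};
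\item\label{item;independent}
$\delta_1,\dots,\delta_{r-1}$ are linearly independent modulo
$N\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the hyperbolic plane. By Nikulin's theorems
\cite[Theorems 1.12.4 and 1.14.4]{nikulin}, an even lattice of
signature $(1,\rho-1)$ with $\rho\le9$ embeds primitively in
$U\oplus E_8(-1)^2$, and its primitive embedding in the K3 lattice is
unique up to isometry. Hence we can write
$\Lambda=\Lambda_0\oplus U\oplus U$ with $N\subset\Lambda_0$, where
$\Lambda_0$ is even unimodular of rank $18$. Let $v_1,w_1$ and
$v_2,w_2$ be isotropic bases of the two planes with $v_j\cdot w_j=1$.

Since $N$ is primitive in $\Lambda_0$, the vectors of $\Lambda_0$
which induce a given linear form on $N$ make up a coset of a lattice
of rank $18-\rho\ge r-1$. So there are
$n_1,\dots,n_{r-1}\in\Lambda_0$, independent modulo $N\otimes\Q$, such
that $n_i$ induces $\ell_0+i\ell_1$. Put $a_i=-1-\frac12n_i^2$ and
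$$
\delta_1=n_1+v_1+a_1w_1,\qquad
\delta_i=n_i+v_2+a_iw_2+b_iw_1\quad(1<i<r),
$$
with integers $b_i$ still to be chosen. These are roots which satisfy
\eqref{item;pairing} and \eqref{item;independent}. We have
$\delta_1\cdot\delta_i=n_1\cdot n_i+b_i$, whereas the products among
$\delta_2,\dots,\delta_{r-1}$ do not involve the $b_i$. Since $c_1=1$,
we can choose the $b_i$ so that
$c_i+\beta_{i-1}\cdot\delta_i=\gamma_i$ for all $i<r$.

It follows that $\beta_i^2-\beta_{i-1}^2=-2c_i\gamma_i$ for $i<r$.
Hence
$$
\beta_{r-1}^2=-2\sum_{i<r}c_i\gamma_i=2c_r\gamma_r=-2.
$$
So $\delta_r=-\beta_{r-1}$ is a root. It satisfies
$\sum_ic_i\delta_i=0$ and $c_r+\beta_{r-1}\cdot\delta_r=1=\gamma_r$.
Property \eqref{item;pairing} for $i=r$ follows from
$\sum_ic_i=\sum_iic_i=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem;main}
Let $Y\subset W$ be a smooth anticanonical hypersurface with a
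K\"ahler form $\omega$ of class $A+\eps h$, where $\eps>0$ is
sufficiently small. For every integer $m$ there exist twelve disjoint
Lagrangian spheres in $Y$, a conifold transition $Y_m$ along these
spheres, and a class $\alpha\in H^2(Y_m;\Z)$ with the following
properties.
\begin{enumerate}
\item\label{item;symplectic}
$Y_m$ is simply connected, and for all small $t>0$ it has a symplectic
form of class $[\omega]+t\alpha$ with $c_1=0$.
\item\label{item;basis}
$H^2(Y_m;\Z)=H^2(Y;\Z)\oplus\Z\alpha$.
\item\label{item;cubic}
$\int_{Y_m}(\xi+x\alpha)^3=\int_Y\xi^3+6mx^3$ for all $\xi\in H^2(Y)$
and $x\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may replace $(Y,\omega)$ with the manifold and the form of Lemma
\ref{lemma;neck}. Take $r=12$, which is allowed in Lemma
\ref{lemma;lattice} by assumption (c), and define $c_i$ and $\gamma_i$
by the table
$$
\begin{array}{c|cccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
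c_i&1&-1&1&-1&-1&-1&1&1&1&-1&1&-1\\
\gamma_i&1&0&m-1&m&1&m+1&m+1&1&1&1&1&1
\end{array}
$$
The sets $\{1,3,7,8,9,11\}$ and $\{2,4,5,6,10,12\}$ both have sum $39$
and sum of squares $325$. From this and a direct calculation we get
\begin{equation}\label{equation;sums}
\begin{gathered}
\sum_ic_i=\sum_iic_i=\sum_ii^2c_i=0,\\
\sum_ic_i\gamma_i=\sum_iic_i\gamma_i=0,\qquad
\sum_ic_i\gamma_i^2=2-2m.
\end{gathered}
\end{equation}

If $13\eps$ is less than the length of $I$, there is an integer $k$
such that the points $s_i=1-\eps(k-i)$ for $1\le i\le12$ all lie in
$I$. Choose $\ell_0$, $\ell_1\in\operatorname{Hom}(N,\Z)$ with
$$
\ell_0(A)=-1,\qquad\ell_1(A)=0,\qquad\ell_0(h)=k,\qquad\ell_1(h)=-1,
$$
and let $\delta_1,\dots,\delta_{12}$ be the roots given by Lemma
\ref{lemma;lattice}. Then $e\cdot\delta_i=1$ and
$$
[\omega_{s_i}]\cdot\delta_i=-(1-s_i)+\eps(k-i)=0.
$$
By Lemma \ref{lemma;k3} the root $\delta_i$ is the class of a
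Lagrangian sphere $S_i$ in $(D,\omega_{s_i})$. We are now in the
situation of Proposition \ref{proposition;cubic}. Let $L_i$ be the
resulting three-spheres, $Y_m$ the transition and $\alpha$ the class.
Since $\alpha\cdot C_i=1$ for all $i$, assertion
\eqref{item;symplectic} follows from Theorem \ref{theorem;sty}.

Suppose $\sum_i\lambda_i[L_i]=0$ in $H_3(Y;\Z)$, with $L_i$ oriented
as the circle bundle over $S_i$. Then $\sum_i\lambda_i\delta_i\in N$
by Lemma \ref{lemma;neck}\eqref{item;tube}, so $(\lambda_i)$ is a
multiple of $(c_i)$ by Lemma
\ref{lemma;lattice}\eqref{item;independent}. Hence the kernel of the
last map in \eqref{equation;exact} has rank at most one. It contains
the image of $\alpha$, which is a primitive vector. This proves
\eqref{item;basis}.

Six of the $c_i$ are equal to $-1$. So by Proposition
\ref{proposition;cubic} and Lemma
\ref{lemma;neck}\eqref{item;restriction},
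$$
\int_{Y_m}(\xi+x\alpha)^3=\int_Y\xi^3
-3x\sum_ic_i\bigl(\ell_0(\xi)+i\ell_1(\xi)+x\gamma_i\bigr)^2+6x^3.
$$
By \eqref{equation;sums} the sum over $i$ equals $(2-2m)x^2$, which
proves \eqref{item;cubic}.
\end{proof}

\begin{corollary}\label{corollary;lefschetz}
No symplectic form on $Y_0$ has the strong Lefschetz property or
satisfies the $d\delta$-lemma. The manifold $Y_0$ is not homotopy
equivalent to any compact K\"ahler manifold.
\end{corollary}

\begin{proof}
For $m=0$ the cubic form does not depend on $x$. Polarizing and using
Poincar\'e duality we find $\alpha\cup c=0$ for every
$c\in H^2(Y_0)$. As $\alpha\ne0$, multiplication by $c$ is never an
injection of $H^2(Y_0)$ into $H^4(Y_0)$. This is a property of the
cohomology ring, which by the hard Lefschetz theorem no compact
K\"ahler threefold has. The $d\delta$-lemma fails because it implies
the strong Lefschetz property \cite{merkulov,guillemin}.
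\end{proof}

By Example \ref{example;quintic} a manifold with these properties is
reached from the quintic threefold by two conifold transitions, with a
deformation of the K\"ahler class in between. The other values of $m$
show that the Hodge-Riemann relations can fail even when the
$d\delta$-lemma holds.

\begin{corollary}\label{corollary;index}
For $m\ne0$ the symplectic forms of Theorem
\ref{theorem;main}\eqref{item;symplectic} satisfy the
$d\delta$-lemma. For $m>0$ their classes violate the Hodge-Riemann
relations and are not K\"ahler for any complex structure on $Y_m$. The
manifolds $Y_m$ with $m\ge0$ are pairwise not homotopy equivalent.
\end{corollary}

\begin{proof}
Put $c=[\omega]+t\alpha$ and consider the bilinear form
$(\xi,\xi')\mapsto\int\xi\xi'c$ on $H^2(Y_m)$. It is the orthogonal
sum of the corresponding form for $(Y,\omega)$ and the rank one form
$\langle6mt\rangle$. The first summand has signature $(1,\rho-1)$
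because $h^{2,0}(Y)=0$. So the sum is nondegenerate for $m\ne0$. Since
$b_1(Y_m)=0$, this is the strong Lefschetz property, which implies the
$d\delta$-lemma \cite{merkulov,guillemin}.

For $m>0$ the form has two positive squares, whereas for a K\"ahler
class it has an odd number, namely $1+2h^{2,0}$.

Finally, the Hessian determinant of the integral cubic form of $Y_m$
is $36mx$ times that of $Y$, which is nonzero. The greatest common
divisor of its coefficients is a homotopy invariant and determines
$|m|$.
\end{proof}

\begin{example}
Four spheres suffice to destroy the Hodge-Riemann relations. Take
$r=4$, $(c_i)=(1,-3,3,-1)$ and $\gamma_i=1$ for all $i$. The proof of
Theorem \ref{theorem;main} goes through and gives a symplectic
transition with cubic form $\int_Y\xi^3+28x^3$. The constant $28$
comes entirely from the last term in Proposition
\ref{proposition;cubic}, which is the contribution peculiar to the
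isolated fixed points. The additional spheres in the theorem serve to
cancel this term.
\end{example}

\end{document}
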